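\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{{\overline B}}
\newcommand{\G}{{\overline G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\E}{{\mathrm E}}
\newcommand{\PP}{{\overline P_{\mathrm{tube}}}}
\newcommand{\tc}{\theta_{\mathrm c}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Naiman's inequality for manifolds of any dimension, with application to simultaneous confidence bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naiman's inequality makes the volume-of-tube method conservative when the index set is a curve.
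We prove such an inequality for compact Riemannian manifolds of any dimension and curvature.
Each manifold has an intrinsic critical radius $\theta^*>0$.
Below this radius, Weyl's formula is an upper bound for the volume of the tube about every length-nonincreasing image of the manifold, provided that the ambient sphere has enough spare dimensions.
The image may have corners and self-intersections.
We determine the cases of equality among isometric immersions, and show in every dimension that the threshold cannot be raised in general.
It follows that the tube formula for a Gaussian maximum is conservative at all high levels unless the immersion maximizes the critical radius for its metric.
It is always conservative up to an exponentially smaller term that depends on the metric alone.
The results apply to bands for contrasts between regression surfaces with unbalanced designs.
\end{abstract}

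\section{Introduction}

We ask when the volume-of-tube method gives conservative inference on an index set of dimension two or more.
A typical instance is the comparison of $k\ge3$ regression surfaces $\beta_i^\top f(x)$, $x\in\mathcal X\subset\R^q$, where $f$ is a known vector of $p$ basis functions.
Let the estimators $\widehat\beta_i\sim\N_p(\beta_i,\Sigma_i)$ be independent, with $\Sigma_i$ positive definite, and put $v_i(x)=f(x)^\top\Sigma_if(x)$.
The hyperbolic band
\begin{equation}\label{band}
 \sum_{i=1}^kc_i\beta_i^\top f(x)\in\sum_{i=1}^kc_i\widehat\beta_i^\top f(x)\pm b\sqrt{\sum_{i=1}^kc_i^2v_i(x)}
\end{equation}
should hold with probability at least $1-\alpha$, simultaneously for all $x\in\mathcal X$ and all $c$ with $\sum_ic_i=0$.
The coverage probability is determined by the volumes of the tubes about a subset of a sphere, so a guarantee of coverage requires an upper bound for these volumes.

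Hotelling \cite{Hot} computed the volume of a thin tube about a curve.
Weyl \cite{Weyl} did so for manifolds, and found that the answer depends only on the Riemannian metric.
Both formulas are exact up to the critical radius, at which the tube begins to overlap itself.
Naiman \cite{Nai86} proved that for a curve with end points the formula remains an upper bound beyond that radius; see also Johnstone and Siegmund \cite{JS}.
Lu and Kuriki \cite{LK} extended this to chi-square processes, and obtained conservative bands (\ref{band}) for one explanatory variable and proportional matrices $\Sigma_i$.
The arguments of \cite{JS,LK} count upcrossings or components of a one-dimensional excursion set.
They fail in higher dimensions, where a nonempty excursion set can have Euler characteristic zero or less.

In higher dimensions, Weyl's formula has therefore served as an approximation (\cite{KS}, \cite{Sun}, \cite{SL}).
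Its error was bounded by Kuriki and Takemura \cite{KT01}, Takemura and Kuriki \cite{TK}, and Taylor, Takemura and Adler \cite{TTA}.
These bounds depend on the critical radius of the particular embedding, or on the related critical variance, and become void as that radius tends to zero.
Upper bounds of other kinds were given by Naiman \cite{Nai90} for spherical polyhedra, and by Mercadier \cite{Mer} and Aza\"is and Wschebor \cite{AW} in terms of the second derivatives of the field.
Naiman's inequality for curves needs none of this information.

We prove an inequality with the same feature in every dimension.
For a compact Riemannian manifold $(M,g)$, let $\theta^*$ be the supremum of the critical radii of all its isometric embeddings into unit spheres.
Our main result (Theorem \ref{thm:naiman}) is that, for radii below $\theta^*$, Weyl's formula bounds the tube volume of \emph{every} length-nonincreasing image of $M$, however small the critical radius of that image may be.
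We deduce upper bounds for Gaussian tail probabilities, including one that is uniform over all fields with a given metric.

The proof interpolates between two embeddings.
This device is due to Slepian \cite{Sle} for Gaussian vectors, and underlies the work of Alexander \cite{Ale}, Csik\'os \cite{Csi}, and Bezdek and Connelly \cite{BC} on the Kneser--Poulsen problem, as well as Mourtada's comparison theorem \cite{Mou}.
Those results require every pairwise distance to decrease, which is usually false for two isometric embeddings of one manifold.
Our observation is that the pairs which affect the tube volume have the right sign automatically.
It rests on the metric characterization of the reach by Boissonnat, Lieutier and Wintraecken \cite{BLW}.

The results have three limitations.
First, the tube is taken in a sphere whose dimension exceeds that of the span of the image by an amount depending on $(M,g)$ and on the largest radius considered.
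This is no restriction for Gaussian probabilities, and we do not know whether it can be removed for tube volumes.
Second, we evaluate or bound $\theta^*$ only in examples.
Third, the remainders in the Gaussian bounds are not optimized, and we do not claim that they are negligible at conventional significance levels.

Section \ref{sec:pivot} writes the pivotal quantity as a Gaussian field on a manifold.
Section \ref{sec:prelim} collects the facts on tubes that we use.
Section \ref{sec:main} contains the main results and an example showing their sharpness, and Section \ref{sec:bands} returns to the band (\ref{band}).
The longer proofs are in the Appendix.

\section{The pivotal random field}\label{sec:pivot}

Suppose that $f$ does not vanish.
Put $\psi_i(x)=\Sigma_i^{1/2}f(x)/\sqrt{v_i(x)}$, a unit vector, and stack the vectors $\Sigma_i^{-1/2}(\widehat\beta_i-\beta_i)$ into $\xi\sim\N_{kp}(0,I)$.
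For a contrast $c\ne0$, let $a$ be the unit vector proportional to $(c_i\sqrt{v_i(x)})_{i\le k}$.
Then
\[
 \frac{\sum_ic_i(\widehat\beta_i-\beta_i)^\top f(x)}{\sqrt{\sum_ic_i^2v_i(x)}}=\xi^\top\psi(x,a),\qquad
 \psi(x,a)=\bigl(a_1\psi_1(x),\ldots,a_k\psi_k(x)\bigr),
\]
and $(x,a)$ ranges over
\begin{equation}\label{M}
 M=\Bigl\{(x,a)\in\mathcal X\times\S^{k-1}\ \Big|\ \sum_ia_iv_i(x)^{-1/2}=0\Bigr\}.
\end{equation}
Since $M$ is invariant under $a\mapsto-a$, the band fails with probability $\Pr(\max_M\xi^\top\psi>b)$.
Suppose instead that the $\Sigma_i$ are known up to a common factor $\sigma^2$, with an independent estimator $\widehat\sigma^2$.
Then $b$ is replaced by $b\widehat\sigma/\sigma$, and the probability is averaged over $\widehat\sigma/\sigma$.

If $\mathcal X$ is a compact domain with corners and $f/\|f\|$ is a smooth immersion, then $\psi$ is an immersion of the $(q+k-2)$-dimensional manifold $M$.
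Because $\psi_i^\top\dd\psi_i=0$, the induced metric is
\begin{equation}\label{g}
 g=\sum_{i=1}^k\bigl(\dd a_i^2+a_i^2\|\dd\psi_i\|^2\bigr).
\end{equation}
In general it is curved and is not a product metric.

\section{Preliminaries on tubes and critical radii}\label{sec:prelim}

Let $A\subset\S^{N-1}$ be compact.
For $m\ge N$, regard $A$ as a subset of $\S^{m-1}$, and let $U$ be uniform on $\S^{m-1}$.
The normalized volume of the tube of radius $\theta\in(0,\pi/2]$ is
\[
 V_m(A,\theta)=\Pr\Bigl(\max_{u\in A}u^\top U\ge\cos\theta\Bigr).
\]
It is continuous in $\theta$.
Indeed, a point at distance exactly $\theta$ from $A$ lies on the boundary of an open cap of points at smaller distance, so the set of such points has no density point and is null.

The critical radius $\tc(A)$ is the largest $\theta\le\pi/2$ such that every point at spherical distance less than $\theta$ from $A$ has a unique nearest point in $A$.
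It does not depend on $m$.

Let $\ell(x,y)\in[0,\infty]$ be the infimum of the lengths of the paths in $A$ from $x$ to $y$.
A map $\psi$ from $A$ into a unit sphere is \emph{short} if $\|\psi(x)-\psi(y)\|\le\ell(x,y)$ for all $x,y$.
A short map does not increase the length of any path, but it may increase the chord $\|x-y\|$.
We use the same terms for a Riemannian manifold with its geodesic distance $\ell$.

The chord of an arc of length $\ell$ on a circle of radius $s$, capped at the diameter, is
\[
 \kappa_s(\ell)=2s\sin\min\{\ell/(2s),\pi/2\}.
\]
It is nondecreasing in $\ell$ and, for $\ell>0$, strictly increasing in $s$.
For $0<s<r$ there is $\gamma=\gamma(r,s)>0$ such that
\begin{equation}\label{kappa}
 \kappa_r(\ell)-\kappa_s(\ell)\ge\gamma\min\{\ell,1\}^3,\qquad
 \kappa_r(\ell)\ge\ell-\frac{\ell^3}{24r^2}\quad(\ell\le\pi r).
\end{equation}
The second bound is Taylor's inequality.
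For the first, the difference is continuous and positive for $\ell>0$, constant for $\ell\ge\pi r$, and asymptotic to $(s^{-2}-r^{-2})\ell^3/24$ as $\ell\to0$.

\begin{proposition}[Theorem 1 of \cite{BLW}]\label{prop:blw}
Let $0<\theta\le\pi/2$.
Then $\tc(A)\ge\theta$ if and only if
\[
 \|x-y\|\ge\kappa_{\sin\theta}(\ell(x,y))\quad\mbox{for all }x,y\in A.
\]
\end{proposition}

In \cite{BLW} it is shown that the Euclidean reach of a closed set is the supremum of the $r$ for which $\|x-y\|<2r$ implies $\ell(x,y)\le2r\arcsin(\|x-y\|/2r)$.
This condition is the same as $\|x-y\|\ge\kappa_r(\ell(x,y))$.
To pass to the sphere, note that all points of an open ray from the origin have the same nearest points in $A$.
The ray through a unit vector at spherical distance $\theta$ from $A$ has Euclidean distance $\sin\min\{\theta,\pi/2\}$ from $A$.
Hence $\sin\tc(A)$ is the smaller of the reach and $1$.

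\begin{assumption}\label{as:M}
$(M,g)$ is a compact domain in a smooth Riemannian manifold of dimension $d\ge1$, locally diffeomorphic to $[0,\infty)^j\times\R^{d-j}$.
Its boundary may be empty and need not be convex.
\end{assumption}

Immersions and embeddings are always smooth.
Let $\B_{a,b}$ and $\G_j$ be the upper tail functions of the beta and $\chi^2_j$ distributions.
We use Weyl's formula in the following form (\cite{Weyl}, \cite{Fed}, Sections 2 and 3 of \cite{TK}, Chapter 10 of \cite{AT}).

\begin{proposition}\label{prop:weyl}
Under Assumption \ref{as:M}, there are constants $w_1,\ldots,w_{d+1}$, depending only on $(M,g)$, with the following property.
Put
\[
 W_m(\theta)=\sum_{j=1}^{d+1}w_j\B_{j/2,(m-j)/2}(\cos^2\theta).
\]
Let $\iota:M\to\S^{N-1}$ be an isometric embedding, and let $m>N$.
Then $\tc(\iota(M))>0$, and
\[
 V_m(\iota(M),\theta)=W_m(\theta)\quad\mbox{for }\theta\le\tc(\iota(M)).
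\]
For every $\theta<\pi/2$, $W_m(\theta)$ is the expected Euler characteristic of $\{x\in M\mid\iota(x)^\top U\ge\cos\theta\}$.
\end{proposition}

The $w_j$ are linear combinations of the Lipschitz--Killing curvatures of $(M,g)$.
For a surface with smooth boundary, $w_3=\mathrm{Area}(M)/4\pi$, $w_2=|\partial M|/4\pi$ and $w_1=\chi(M)/2-w_3$.
The tube formula for a Gaussian tail probability, which equals the expected Euler characteristic of the excursion set, is
\[
 \PP(b)=\sum_{j=1}^{d+1}w_j\G_j(b^2).
\]

We define the \emph{intrinsic critical radius} by
\[
 \theta^*=\theta^*(M,g)=\sup\bigl\{\tc(\iota(M))\ \big|\ \iota\mbox{ an isometric embedding into some }\S^{N-1}\bigr\}.
\]
It is positive because such an embedding exists.
Nash's theorem \cite{Nash} embeds $M$ isometrically in some $\R^L$.
Replacing each coordinate $y$ by
\[
 (2L)^{-1/2}(\cos\omega y,\ \sin\omega y,\ \cos\sqrt2\omega y,\ \sin\sqrt2\omega y),\qquad\omega^2=2L/3,
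\]
maps $\R^L$ injectively and isometrically into $\S^{4L-1}$.
See Petrunin \cite{Pet} for isometric embeddings with thick tubular neighborhoods in general.

\section{Main results}\label{sec:main}

We begin with a comparison of tubes whose hypothesis involves only the lengths of paths.
No smoothness is assumed.

\begin{theorem}\label{thm:compare}
Let $A\subset\S^{N-1}$ be compact with $\tc(A)>0$, and let $\psi:A\to\S^{n-1}$ be short.
If $m>n+N$, then
\[
 V_m(\psi(A),\theta)\le V_m(A,\theta)\quad\mbox{for all }0<\theta\le\tc(A).
\]
\end{theorem}

For an isometric immersion $\psi$ of $M$, write $\tc(\psi)=\tc(\psi(M))$ if $\psi$ is one-to-one, and $\tc(\psi)=0$ otherwise.
The next theorem is the extension of Naiman's inequality.

\begin{theorem}\label{thm:naiman}
Suppose that Assumption \ref{as:M} holds, and let $0<\theta_0<\theta^*$.
There is an integer $N=N(M,g,\theta_0)$ such that, for every $n$, every short map $\psi:M\to\S^{n-1}$, and every $m>n+N$,
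\begin{equation}\label{naiman}
 V_m(\psi(M),\theta)\le W_m(\theta)\quad\mbox{for all }0<\theta\le\theta_0.
\end{equation}
If $\psi$ is an isometric immersion, then equality holds at $\theta$ if and only if $\theta\le\tc(\psi)$.
\end{theorem}

Both theorems are proved in the Appendix.

\begin{remark}
A great circle arc $A$ of length at most $\pi$ has $\tc(A)=\pi/2$.
For this $A$, Theorem \ref{thm:compare} is Naiman's inequality for curves of that length, apart from the condition on $m$.
\end{remark}

\begin{theorem}\label{thm:tail}
In the setting of Theorem \ref{thm:naiman}, let $\xi\sim\N_n(0,I)$ and $R^2\sim\chi^2_m$.
\begin{itemize}
\item[(i)] For every short $\psi$ and every $b>0$,
\begin{align}
 \Pr\Bigl(\max_M\xi^\top\psi\ge b\Bigr)
 &\le\E\Bigl[W_m\Bigl(\arccos\frac bR\Bigr);\ b<R\le\frac b{\cos\theta_0}\Bigr]+\G_m\Bigl(\frac{b^2}{\cos^2\theta_0}\Bigr)\label{bound}\\
 &\le\PP(b)+\Bigl(1+\sum_j|w_j|\Bigr)\G_m\Bigl(\frac{b^2}{\cos^2\theta_0}\Bigr).\nonumber
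\end{align}
\item[(ii)] If $\psi$ is an isometric immersion with $\tc(\psi)<\theta^*$, then
\[
 \Pr\Bigl(\max_M\xi^\top\psi\ge b\Bigr)<\PP(b)\quad\mbox{for all sufficiently large }b.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Extend $\xi$ to a vector $RU\sim\N_m(0,I)$, with $R$ and $U$ independent, and put $\Theta=\arccos(b/R)$ when $R>b$.
Conditioning on $R$ and using the beta--gamma relation, we have
\begin{equation}\label{mix}
\begin{split}
 \Pr\Bigl(\max_M\xi^\top\psi\ge b\Bigr)&=\E[V_m(\psi(M),\Theta);R>b],\\
 \PP(b)&=\E[W_m(\Theta);R>b].
\end{split}
\end{equation}
Apply (\ref{naiman}) when $\Theta\le\theta_0$.
Otherwise use $V_m\le1$ and $|W_m|\le\sum_j|w_j|$.
This proves (i).

For (ii), choose $\tc(\psi)<\theta_1<\theta_2<\theta_0<\theta^*$, and take $m$ accordingly.
By Theorem \ref{thm:naiman} and continuity, $W_m-V_m$ is nonnegative on $(0,\theta_0]$ and is at least some $\delta>0$ on $[\theta_1,\theta_2]$.
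By (\ref{mix}), $\PP(b)$ exceeds the tail probability by at least
\[
 \delta\Pr\Bigl(\frac b{\cos\theta_1}\le R\le\frac b{\cos\theta_2}\Bigr)-\Bigl(1+\sum_j|w_j|\Bigr)\Pr\Bigl(R>\frac b{\cos\theta_0}\Bigr).
\]
This is positive for large $b$.
\end{proof}

The remainder in (i) depends on $n$.
At the price of a smaller exponent, this dependence can be removed, and the field may have an infinite expansion.
The proof is again in the Appendix.

\begin{theorem}\label{thm:uniform}
Suppose that Assumption \ref{as:M} holds, and let $0<\lambda<\tan^2\theta^*/(6d+7)$.
There is $C=C(M,g,\lambda)$ such that
\[
 \Pr\Bigl(\max_MZ\ge b\Bigr)\le\PP(b)+Ce^{-(1+\lambda)b^2/2}\quad\mbox{for all }b\ge0,
\]
for every continuous centered Gaussian field $Z$ on $M$ with unit variance and $\E\{Z(x)-Z(y)\}^2\le\ell(x,y)^2$.
\end{theorem}

\subsubsection*{An example showing sharpness}

Fix $0<\theta_1<\pi/2$.
Let $H$ be $\S^d$ if $d$ is odd, and a closed hemisphere of $\S^d$ if $d$ is even.
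Consider
\[
 M=\{(\cos\theta_1,\ h\sin\theta_1)\mid h\in H\}\subset\S^{d+1}
\]
with the induced metric.
Every chord equals $\kappa_{\sin\theta_1}(\ell)$, so $\tc(M)=\theta_1$ by Proposition \ref{prop:blw}.

A cap of the ambient sphere cuts from $H$ its intersection with a cap of $\S^d$.
For almost every center, this intersection is empty, contractible, or homotopy equivalent to a sphere of odd dimension.
The last case occurs for odd $d$ when the cap contains $H$, and for even $d$ when it removes a hole from the interior of $H$.

For $\theta_1<\theta<\pi/2$, the last case occurs on a nonempty open set of centers.
For odd $d$, take centers near $(1,0)$.
For even $d$, take centers near $(\cos\phi,-h_0\sin\phi)$, where $h_0$ is the pole of $H$ and $\phi$ is slightly larger than $\theta-\theta_1$.
The inner product of this center with a point of $M$ is $\cos(\phi+\theta_1)<\cos\theta$ at the pole, and $\cos\phi\cos\theta_1>\cos\theta$ on the boundary.

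Odd-dimensional spheres have Euler characteristic zero.
Proposition \ref{prop:weyl} therefore gives, for every $m>d+2$,
\[
 V_m(M,\theta)>W_m(\theta)\quad\mbox{for all }\theta_1<\theta<\pi/2.
\]
By Theorem \ref{thm:naiman}, $\theta^*=\theta_1$.
Thus (\ref{naiman}) fails here at every radius in $(\theta^*,\pi/2)$.

By (\ref{mix}), the tail probability exceeds $\PP(b)$ at every $b>0$, and the excess is not $O(e^{-b^2/(2\cos^2\theta)})$ for any $\theta\in(\theta^*,\pi/2)$.
Hence the exponent in Theorem \ref{thm:tail}(i) cannot be improved in general, and the hypothesis in (ii) cannot be dropped.
For $d=2$ the example is a disc with geodesic boundary.
The presence of a boundary, which suffices for curves, therefore does not make the tube formula conservative for surfaces.

\section{Bands for contrasts between regression surfaces}\label{sec:bands}

Take $(M,g)$ from (\ref{M}) and (\ref{g}).
Any $b$ for which the right side of (\ref{bound}) is at most $\alpha$ gives the band (\ref{band}) coverage at least $1-\alpha$.
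This holds for unbalanced designs and any number of explanatory variables.
If $f$ is not smooth, or $\theta^*$ is hard to bound, one may use any smooth metric for which $\psi$ is short.
If $\tc(\psi)<\theta^*$, then the usual critical value, the largest solution of $\PP(b)=\alpha$, is itself conservative for all sufficiently small $\alpha$.

An explicit threshold is available for tensor-product models.
Suppose that $\mathcal X$ is a box, $f(x)=\bigotimes_{j=1}^qf^{(j)}(x_j)$, and every $\Sigma_i$ is a multiple of $\bigotimes_j\Sigma^{(j)}$.
Let $L_j$ be the length of the curve traced by the normalized $j$th factor, and parametrize this curve by arc length.
As in \cite{LK}, the contrasts contribute a further tensor factor $h\in\S^{k-2}$.
Since $1-\rho\rho'\le(1-\rho)+(1-\rho')$ for $\rho,\rho'\le1$, the map $\psi$ is short on $K\times\S^{k-2}$, where $K=\prod_j[0,L_j]$.

\begin{proposition}\label{prop:product}
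For every box $K\subset\R^q$ and every $k\ge3$,
\[
 \theta^*(K\times\S^{k-2})\ge\arcsin(1/\sqrt3).
\]
\end{proposition}

The proof is in the Appendix.
It follows that the remainder in Theorem \ref{thm:tail}(i) is $O(e^{-\beta b^2})$ for every $\beta<3/4$.
This includes piecewise linear splines, whose own critical radius is zero.
For example, when $q=2$ and $k=3$, the band fails with probability at most
\[
 \Bigl\{1+\frac{L_1+L_2}{\sqrt{2\pi}}\,b+\frac{L_1L_2}{2\pi}(b^2-1)\Bigr\}e^{-b^2/2}+O(e^{-\beta b^2}).
\]
With $L_2=0$, the first term is the formula of Lu and Kuriki for three curves.

\appendix
\section{Appendix: Proofs}

\subsection{The interpolation and the key lemma}\label{sec:key}

Let $A\subset\S^{N-1}$ be compact, and let $0<\theta<\tc(A)$.
Put
\[
 r=\sin\tc(A),\qquad s=\sin\theta,\qquad\mu=\cos\theta,
\]
and take $\gamma=\gamma(r,s)$ from (\ref{kappa}).
Let $\psi$ be a short map from $A$ into the unit sphere of a Euclidean or Hilbert space.
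For $0<\eps<1$ and $0\le t\le1$, define the unit vectors
\[
 \psi^\eps(x)=\bigl(\sqrt{1-\eps}\,\psi(x),\sqrt\eps\bigr),\qquad
 u_t(x)=\bigl(\sqrt{1-t}\,\psi^\eps(x),\sqrt t\,x\bigr).
\]
Each $u_t$ is short.
With $D(x,y)=\|x-y\|^2-\|\psi^\eps(x)-\psi^\eps(y)\|^2$, we have
\begin{equation}\label{D}
\begin{split}
 \|x-y\|^2-\|u_t(x)-u_t(y)\|^2&=(1-t)D(x,y),\\
 \frac{\dd}{\dd t}\,u_t(x)^\top u_t(y)&=-\frac12D(x,y).
\end{split}
\end{equation}

Set $\eta=\eps^{3/2}\min\{\gamma r^3s/16,\ s^2/4\}$.
Let $\Lambda\subset A$ be a finite set such that every point of $A$ is within $\ell$-distance $\eta$ of $\Lambda$.
It exists because, by Proposition \ref{prop:blw}, $\ell(x,y)\le\frac\pi2\|x-y\|$ whenever $\|x-y\|<2r$.
For distinct $x,y\in\Lambda$, define the closed convex set
\[
 Q_t(x,y)=\bigl\{z\ \big|\ z^\top u_t(x)\ge\mu-\eta,\ \ z^\top u_t(y)\ge\mu-\eta,\ \ z^\top u_t(w)\le\mu\ \ (w\in\Lambda)\bigr\}.
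\]

\begin{lemma}\label{lem:key}
If $Q_t(x,y)$ meets the closed unit ball, then
\begin{equation}\label{gap}
 \|u_t(x)-u_t(y)\|\le\|x-y\|-\gamma\min\{\ell(x,y),1\}^3+8\eta/s,
\end{equation}
and $D(x,y)\ge0$.
\end{lemma}

\begin{proof}
Let $z\in Q_t(x,y)$ with $\|z\|\le1$.
Since $u_t$ is short, $z^\top u_t(w)\le\mu+\eta$ for all $w\in A$.
By adding to $z$ a component in a new orthogonal direction, we may assume that $\|z\|=1$.
For every unit vector $u$,
\[
 \|u-\mu z\|^2=s^2+2\mu(\mu-z^\top u).
\]
Put $s_\pm=\sqrt{s^2\pm2\eta}$.
Then $u_t(A)$ lies outside the open ball with center $\mu z$ and radius $s_-$, while $u_t(x)$ and $u_t(y)$ are within distance $s_+$ of the center.

The metric projection onto the closed ball is $1$-Lipschitz, and maps $u_t(A)$ into the bounding sphere.
(This projection argument also appears in \cite{BLW}.)
A path in $A$ from $x$ to $y$ thus gives a path on that sphere which is no longer.
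The projections of $u_t(x)$ and $u_t(y)$ are therefore at most $\kappa_{s_-}(\ell)\le\kappa_s(\ell)$ apart, where $\ell=\ell(x,y)$.
This also holds, trivially, if $\ell=\infty$.
Each of the two points is moved by at most $s_+-s_-\le4\eta/s$.
Hence
\[
 \|u_t(x)-u_t(y)\|\le\kappa_s(\ell)+8\eta/s.
\]
By Proposition \ref{prop:blw}, $\kappa_r(\ell)\le\|x-y\|$.
Now (\ref{gap}) follows from (\ref{kappa}).

If $\ell\ge r\sqrt\eps$, then $\gamma\min\{\ell,1\}^3\ge\gamma r^3\eps^{3/2}>8\eta/s$.
So (\ref{gap}) and (\ref{D}) give $(1-t)D(x,y)>0$.
If $\ell<r\sqrt\eps$, then by (\ref{kappa}),
\[
 \|x-y\|\ge\ell(1-\eps/24)\ge\ell\sqrt{1-\eps}\ge\|\psi^\eps(x)-\psi^\eps(y)\|.
\]
In both cases $D(x,y)\ge0$.
\end{proof}

Choose a smooth nonincreasing function $\varphi$, equal to $1$ on $(-\infty,\mu-\eta]$ and to $0$ on $[\mu,\infty)$, with $|\varphi'|\le2/\eta$.
Write $\varphi_w=\varphi(z^\top u_t(w))$ and $\varphi_w'=\varphi'(z^\top u_t(w))$, and put
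\[
 F_t(z)=\prod_{w\in\Lambda}\varphi_w,\qquad
 \omega_t(x,y;z)=\varphi_x'\varphi_y'\prod_{w\in\Lambda\setminus\{x,y\}}\varphi_w.
\]
Then $0\le\omega_t\le4/\eta^2$, and $\omega_t(x,y;\cdot)$ vanishes outside $Q_t(x,y)$.

For $0<t<1$, we have $\partial_tF_t(z)=z^\top X_t(z)$, where
\[
 X_t(z)=\sum_{x\in\Lambda}\varphi_x'\Bigl(\prod_{w\ne x}\varphi_w\Bigr)\dot u_t(x).
\]
In the divergence of $X_t$, the terms involving $\varphi''$ vanish because $\dot u_t(x)^\top u_t(x)=0$.
By (\ref{D}),
\begin{equation}\label{div}
 \operatorname{div}X_t(z)=-\frac12\sum_{\{x,y\}}D(x,y)\,\omega_t(x,y;z),
\end{equation}
where the sum is over unordered pairs of distinct points of $\Lambda$.

\subsection{Proof of Theorem \ref{thm:compare}}

By continuity, we may assume that $\theta<\tc(A)$.
The vectors $u_t(x)$ lie in $\R^{n+1+N}\subset\R^m$.
Let $J(t)=\E F_t(U)$, which is continuous on $[0,1]$, and let $\Omega_m$ be the area of $\S^{m-1}$.
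The divergence theorem and (\ref{div}) give
\begin{equation}\label{J}
 -J'(t)=\frac1{2\Omega_m}\sum_{\{x,y\}}D(x,y)\int_{\|z\|\le1}\omega_t(x,y;z)\,\dd z\qquad(0<t<1).
\end{equation}
By Lemma \ref{lem:key}, every term of the sum is nonnegative.
Hence $J(0)\ge J(1)$.

Since $\|\psi^\eps(x)-(\psi(x),0)\|\le2\sqrt\eps$, rotation invariance gives
\begin{align*}
 1-J(0)&\ge\Pr\Bigl(\max_\Lambda U^\top u_0\ge\mu\Bigr)\ge\Pr\Bigl(\max_AU^\top\psi\ge\mu+\eta+2\sqrt\eps\Bigr),\\
 1-J(1)&\le\Pr\Bigl(\max_{x\in A}U^\top x\ge\mu-\eta\Bigr).
\end{align*}
Let $\eps\to0$.
By the continuity of tube volumes,
\begin{equation}\label{limit}
 V_m(A,\theta)-V_m(\psi(A),\theta)\ge\limsup_{\eps\to0}\{J(0)-J(1)\}\ge0.
\end{equation}
This proves the theorem.

\subsection{Proof of Theorem \ref{thm:naiman}}

\subsubsection*{The reference embedding and the inequality}

Choose an isometric embedding $\iota_1$ and an angle $\theta'$ with $\theta_0<\theta'<\tc(\iota_1)$.
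For small $\delta>0$, put
\[
 \iota=\bigl(\sqrt{1-2\delta}\,\iota_1,\ \sqrt\delta\,\iota_1\otimes\iota_1,\ \sqrt\delta\bigr).
\]
This is an isometric embedding into a unit sphere $\S^{N-1}$, because $\iota_1\otimes\iota_1$ induces the metric $2g$.
If a chord of $\iota_1$ has length $l$, then the corresponding chord of $\iota$ has length
\[
 l\sqrt{1-\delta l^2/2}\ \ge\ l-\delta l^3/2\ \ge\ l-4\delta\min\{\ell,1\}^3.
\]
By (\ref{kappa}) and Proposition \ref{prop:blw}, $\tc(\iota)\ge\theta'$ when $\delta$ is small.
Fix such a $\delta$, and identify $M$ with $A=\iota(M)$.

Theorem \ref{thm:compare} and Proposition \ref{prop:weyl} now give (\ref{naiman}).
Proposition \ref{prop:weyl} also gives equality when $\psi$ is an isometric embedding and $\theta\le\tc(\psi)$.
It remains to prove strict inequality when $\psi$ is an isometric immersion and $\tc(\psi)<\theta\le\theta_0$.

\subsubsection*{A cap that touches at exactly two points}

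By Proposition \ref{prop:blw}, or because $\psi$ is not one-to-one, some chord of $\psi$ is shorter than $\kappa_s(\ell)$, where $s=\sin\theta$.
For small $t_0>0$, the same is true of the isometric embedding
\[
 u=\bigl(\sqrt{1-t_0}\,\psi,\ 0,\ \sqrt{t_0}\,\iota\bigr).
\]
Hence $\tc(u)<\theta$.
So there is a unit vector $v$ for which $\max_Mv^\top u$ exceeds $\mu=\cos\theta$ and is attained at two distinct points $x_0,y_0$, and possibly at others.
The function
\[
 w\mapsto-\{1-\iota_1(x_0)^\top\iota_1(w)\}\{1-\iota_1(y_0)^\top\iota_1(w)\}
\]
is linear in $u(w)$, is nonpositive, and vanishes only at $x_0$ and $y_0$.
Add a small multiple of its coefficient vector to $v$ and rescale.
We obtain $z_0$ with $\|z_0\|<1$ such that $\max_Mz_0^\top u=\mu$, and the maximum is attained exactly at $x_0$ and $y_0$.

\subsubsection*{A lower bound for the derivative}

The unit vectors $u(x_0)$ and $u(y_0)$ are distinct and have the same positive inner product with $z_0$, so they are linearly independent.
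Let $e_1,e_2$ be the dual basis of their span, and put $C_0=1+\|e_1\|+\|e_2\|$.
Choose disjoint closed neighborhoods $E_1$ of $x_0$ and $E_2$ of $y_0$ on which $u$ stays within $1/(2C_0)$ of $u(x_0)$ and $u(y_0)$, respectively.
Let $\mathcal B$ be the set of points
\[
 z=z_0+\alpha_1e_1+\alpha_2e_2+\zeta,\qquad|\alpha_1|,|\alpha_2|,\|\zeta\|\le\rho,\quad\zeta\perp e_1,e_2.
\]
Fix $\rho>0$ so small that $\mathcal B$ lies in the unit ball, and $z^\top u(w)\le\mu-\rho$ for $z\in\mathcal B$ and $w\notin E_1\cup E_2$.
For $z\in\mathcal B$ and $j=1,2$,
\[
 \mu+\alpha_j\le\max_{E_j}z^\top u\le\mu+\alpha_j+\rho/2,
\]
where the left side is the value at $x_0$ or $y_0$.

There is an interval $I\subset(0,1)$ about $t_0$ such that $\sup_M\|u_t-u\|\le\rho/4$ for all $t\in I$ and all small $\eps$.
For such $t$ and $\eps$, put $\Phi_j=\prod_{w\in\Lambda\cap E_j}\varphi_w$.
Then $\Phi_j=1$ on the face $\alpha_j=-\rho$ of $\mathcal B$, and $\Phi_j=0$ on the face $\alpha_j=\rho$.
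Moreover, $\varphi_w=1$ on $\mathcal B$ for $w\notin E_1\cup E_2$.

By the Poincar\'e--Miranda theorem, for each fixed $\zeta$ the map $(\alpha_1,\alpha_2)\mapsto(\Phi_1,\Phi_2)$ is onto $[0,1]^2$.
The absolute value of its Jacobian therefore has integral at least $1$.
That absolute value is at most
\[
 2C_0^2\|\nabla\Phi_1\|\|\nabla\Phi_2\|\le2C_0^2\sum_{x\in\Lambda\cap E_1}\sum_{y\in\Lambda\cap E_2}\omega_t(x,y;z).
\]
Integrating also over $\zeta$, we see that the integral of this double sum over $\mathcal B$ is bounded below by a positive constant, independent of $\eps$ and of $t\in I$.

Let $\ell_0\in(0,1]$ be a lower bound for $\|x-y\|$ on $E_1\times E_2$.
For each pair that contributes to the integral, (\ref{D}) and (\ref{gap}) give
\[
 D(x,y)\ge\|x-y\|\bigl(\|x-y\|-\|u_t(x)-u_t(y)\|\bigr)\ge\gamma\ell_0^4/2
\]
when $\eps$ is small.
All other terms in (\ref{J}) are nonnegative.
Hence $J(0)-J(1)$ is bounded away from zero as $\eps\to0$.
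By (\ref{limit}), $V_m(\psi(M),\theta)<V_m(A,\theta)=W_m(\theta)$.

\subsection{Proof of Theorem \ref{thm:uniform}}

Choose $\theta<\theta^*$ and $\lambda'>\lambda$ with $(6d+7)\lambda'<\tan^2\theta$.
Identify $M$ with an isometrically embedded copy $A\subset\S^{N-1}$ having $\tc(A)>\theta$.
All constants below depend only on these choices, and not on $Z$.
It suffices to consider large $b$.

Apply Section \ref{sec:key} to the short map $\psi(x)=Z(x)\in L^2$, with $\eps=e^{-\lambda'b^2}$.
The covering numbers of $(M,\ell)$ at scale $\sigma$ are $O(\sigma^{-d})$, so we may take $|\Lambda|\le C\eta^{-d}$.
Let $\xi$ be a standard Gaussian vector in a finite-dimensional space containing $u_t(\Lambda)$ for all $t$.
On $\Lambda$, the field $\xi^\top u_0$ has the law of $Z^\eps=\sqrt{1-\eps}\,Z+\sqrt\eps\,\zeta$, where $\zeta\sim\N(0,1)$ is independent of $Z$.

\subsubsection*{Discretization}

Let $\Delta=\sup\{Z(x)-Z(y)\mid\ell(x,y)\le\eta\}$.
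Dudley's entropy bound and Borell's inequality (Sections 1.3 and 2.1 of \cite{AT}) give
\[
 \E\Delta\le C\eta\sqrt{\log(1/\eta)}\le C'\eta b,\qquad
 \Pr(\Delta>\E\Delta+\eta b/\mu)\le e^{-b^2/(2\mu^2)}.
\]
Also $\Pr(\zeta<-b/\mu)\le e^{-b^2/(2\mu^2)}$.
Outside these two events, $\max_MZ\ge b$ implies $\max_\Lambda Z^\eps\ge b(1-C_1\sqrt\eps)$ for a constant $C_1$.
Define the number $R$ by $\mu R=b(1-C_1\sqrt\eps)$.
Then
\begin{equation}\label{disc}
 \Pr\Bigl(\max_MZ\ge b\Bigr)\le\Pr\Bigl(\max_\Lambda Z^\eps\ge\mu R\Bigr)+2e^{-b^2/(2\mu^2)}.
\end{equation}

\subsubsection*{Comparison}

Let $J(t)=\E F_t(\xi/R)$.
Gaussian integration by parts and (\ref{div}) give
\[
 J'(t)=-\frac1{2R^2}\sum_{\{x,y\}}D(x,y)\,\E\,\omega_t(x,y;\xi/R).
\]
If $D(x,y)<0$, then by Lemma \ref{lem:key} the convex set $Q_t(x,y)$ misses the unit ball.
It is then separated from the ball by a hyperplane, so $\Pr(\xi/R\in Q_t(x,y))\le e^{-R^2/2}$.
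Using $|D|\le4$, $\omega_t\le4/\eta^2$ and $R\ge1$, we obtain $J(1)-J(0)\le4|\Lambda|^2\eta^{-2}e^{-R^2/2}$.
Therefore, with $b'=(\mu-\eta)R$,
\begin{equation}\label{comp}
 \Pr\Bigl(\max_\Lambda Z^\eps\ge\mu R\Bigr)\le\Pr\Bigl(\max_{x\in A}\xi^\top u_1(x)\ge b'\Bigr)+C\eta^{-2d-2}e^{-R^2/2}.
\end{equation}

We have $b'=b(1-O(\sqrt\eps))$ and $b^2\sqrt\eps\to0$.
By Proposition \ref{prop:weyl} and (\ref{mix}), the probability on the right of (\ref{comp}) is at most
\[
 \PP(b')+C\G_{N+1}(b'^2/\mu^2)\le\PP(b)+C'b^{d+1}\sqrt\eps\,e^{-b^2/2}+C'b^Ne^{-b^2/(2\mu^2)}.
\]
Here $\sqrt\eps=e^{-\lambda'b^2/2}$ and $1/\mu^2=1+\tan^2\theta$.
The last term of (\ref{comp}) is at most
\[
 C'\exp\bigl[\{(6d+6)\lambda'-1-\tan^2\theta\}b^2/2\bigr]\le C'e^{-(1+\lambda')b^2/2}.
\]
Every error term in (\ref{disc}) and (\ref{comp}) is thus $O(e^{-(1+\lambda)b^2/2})$, which proves the theorem.

\subsection{Proof of Proposition \ref{prop:product}}

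Choose a finitely supported symmetric probability measure $\nu=\sum_j\nu_j\delta_{\omega_j}$ on $\R^q$ with two properties.
Its moments up to order four are those of $\N_q(0,I)$, and its characteristic function $\widehat\nu(y)$ is within $1/10$ of $e^{-\|y\|^2/2}$ on $K-K$.
A product Gauss--Hermite rule of high order has both properties.
Put
\[
 \iota(y,h)=\bigl(\sqrt{\nu_j}\cos\omega_j^\top y,\ \sqrt{\nu_j}\sin\omega_j^\top y\bigr)_j\otimes h.
\]
This is an isometric immersion of $K\times\S^{k-2}$ into a unit sphere, and
\[
 \iota(y,h)^\top\iota(y',h')=\widehat\nu(y-y')\,h^\top h'.
\]

Let $r=1/\sqrt3$.
Along a unit-speed geodesic whose speeds in the two factors are $\alpha$ and $\beta$,
\[
 \|\ddot\iota\|^2=3\alpha^4+6\alpha^2\beta^2+\beta^4\le3=r^{-2}.
\]
The tangent therefore turns by an angle of at most $|t|/r$ in time $t$.
If two points are at distance $\ell\le\pi r$, projection onto the tangent at the midpoint of a shortest geodesic shows that their chord is at least
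\[
 \int_{-\ell/2}^{\ell/2}\cos(t/r)\,\dd t=\kappa_r(\ell).
\]

Suppose that $\ell>\pi r$.
Since $\cos\phi\le e^{-\phi^2/2}$ for $0\le\phi\le\pi$, the inner product of the two images is at most
\[
 e^{-\ell^2/2}+1/10\le e^{-\pi^2/6}+1/10<1/3.
\]
Their chord then exceeds $2r=\kappa_r(\ell)$.
Thus $\iota$ is an embedding, and Proposition \ref{prop:blw} gives $\tc(\iota)\ge\arcsin r$.

\end{document}
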